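\documentclass[10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\QOut}{\mathrm{QOut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\QGrp}{\mathfrak{QGrp}}
\newcommand{\HQGrp}{\mathfrak{HQGrp}}

\begin{document}

\title[Orbits of quasioutomorphism groups]{On the orbits of quasioutomorphism groups and the quasi-isomorphism type of hyperbolic groups}
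\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartnick and Schweitzer proved that for a free group $F_n$ the orbit of $\Hom(F_n,\R)$ under the quasioutomorphism group spans a pointwise dense subspace of the space of homogeneous quasimorphisms. We show that for every group $G$ and every $k$ the group $\QOut(G)$ acts transitively on linearly independent $k$-tuples of homogeneous quasimorphisms. For non-elementary torsion-free hyperbolic groups we establish an infinite-dimensional version: any two non-injective epimorphisms from such groups onto a common quotient differ by an invertible quasimorphism. In particular, all these groups are isomorphic to $F_2$ as quasigroups. We also show that transitivity fails for infinite sequences, and that injective quasi-Ulam maps do not even yield density in the defect seminorm.
\end{abstract}

\maketitle

\section{Introduction}

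A function $\alpha:G\to\R$ on a group $G$ is a \emph{real-valued quasimorphism} if its \emph{defect} $D(\alpha):=\sup_{g,h}|\alpha(gh)-\alpha(g)-\alpha(h)|$ is finite. It then lies at bounded distance from a unique \emph{homogeneous} quasimorphism $\widehat\alpha$, i.e., one which is a homomorphism on each cyclic subgroup. The homogeneous quasimorphisms form a vector space $\cH(G)\supseteq\Hom(G,\R)$, whose dimension is infinite for free groups and for all other non-elementary hyperbolic groups \cite{Brooks,EF}.

Hartnick and Schweitzer \cite{HS} proposed to account for this abundance by symmetries. They call a map $f:G\to H$ between groups a \emph{quasimorphism} if $\alpha\circ f$ is a real-valued quasimorphism whenever $\alpha$ is one. Groups and quasimorphisms form the category $\QGrp$ of \emph{quasigroups}. Every quasimorphism induces a linear map
\[
f^\sharp:\cH(H)\to\cH(G),\qquad f^\sharp\alpha:=\widehat{\alpha\circ f}.
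\]
Identifying quasimorphisms which induce the same linear map yields the category $\HQGrp$. The automorphism group of $G$ in $\HQGrp$ is the \emph{quasioutomorphism group} $\QOut(G)$, and it acts faithfully on $\cH(G)$. Let $d(G)$ be the codimension in $\cH(G)$ of the span of the $\QOut(G)$-orbit of $\Hom(G,\R)$, and let $d_{\rm red}(G)\le d(G)$ be the codimension of the pointwise closure of this span. The main theorem of \cite{HS} states that $d_{\rm red}(F_n)=0$ for the free groups $F_n$, $n\ge2$. The theory has been developed further in \cite{FK,FF,LV}, but we know of no stronger transitivity result.

Our first theorem removes the closure, the span and the hypothesis on the group.

\begin{theorem}\label{ThmA}
Let $G$ be any group and let $(\alpha_1,\dots,\alpha_k)$ and $(\beta_1,\dots,\beta_k)$ be linearly independent tuples in $\cH(G)$. Then some element of $\QOut(G)$ maps $\alpha_i$ to $\beta_i$ for all $i$. In particular, $\cH(G)\setminus\{0\}$ is a single orbit, and
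\[
d(G)=0\quad\text{whenever }\Hom(G,\R)\ne0.
\]
If $\dim\cH(G)=\infty$, the element can be chosen as a product of two involutions. If $G$ is countable and non-amenable, it can be represented by a bijection $w$ such that $w$ and $w^{-1}$ are quasimorphisms.
\end{theorem}

This answers the question, left open in \cite[Section 5.5]{HS}, whether the counting quasimorphisms of the words $a$ and $ab$ lie in the same orbit. The proof is short. We multiply the identity map pointwise by quasimorphisms with values in cyclic subgroups. Such factors are basic examples in \cite{FK}, and pointwise products appear in \cite{HS,FF}.

Theorem \ref{ThmA} moves finitely many quasimorphisms at a time. A natural infinite-dimensional family consists of all quasimorphisms pulled back from a given quotient. Our second theorem, whose proof occupies most of the article, moves such a family at once, and even from one group to another.

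\begin{theorem}\label{ThmB}
Let $\Gamma$ and $\Gamma'$ be non-elementary torsion-free hyperbolic groups, and let $p:\Gamma\to G$ and $q:\Gamma'\to G$ be non-injective epimorphisms onto an arbitrary group. Then there is a bijection $w:\Gamma\to\Gamma'$ such that $w$ and $w^{-1}$ are quasimorphisms and
\[
q\circ w=p.
\]
In particular, $w^\sharp(\alpha\circ q)=\alpha\circ p$ simultaneously for all $\alpha\in\cH(G)$.
\end{theorem}

Taking $G$ trivial and applying Theorem \ref{ThmA} we obtain a statement which is also meaningful for groups without homomorphisms to $\R$.

\begin{corollary}\label{CorC}
Every non-elementary torsion-free hyperbolic group $\Gamma$ is isomorphic to $F_2$ in $\QGrp$, and hence $\QOut(\Gamma)\cong\QOut(F_2)$. For every unbounded real-valued quasimorphism $\alpha$ on $\Gamma$ there is such an isomorphism $w:F_2\to\Gamma$ for which $\alpha\circ w$ is at bounded distance from the exponent sum of the first generator.
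\end{corollary}

This appears to be new even for $\Gamma=F_3$; compare the surjective quasimorphisms $F_{n-1}\to F_n$, $n\ge4$, of \cite[Section 5.4]{HS}. Theorem \ref{ThmB} is modelled on the theorem of Lindenstrauss and Rosenthal \cite{LR} on quotient maps of $\ell^1$. We use their matrix argument together with the decomposition method of Pe\l czy\'nski \cite{Pel}, in which infinite free products take the place of infinite sums. The geometric input is a variant of the globally stable cylinders of Rips and Sela \cite{RS}, which Petyt, Spriano and Zalloum \cite{PSZ} have constructed for residually finite hyperbolic groups. We construct our variant without residual finiteness. The construction borrows from Krieger's marker lemma \cite{Krieger} and is close in spirit to the modification of projections in \cite{BBFS}.

Finally, we show that two further strengthenings are false. The first is transitivity on infinite sequences. The second concerns the \emph{quasi-Ulam} maps of \cite[Section 6]{HS}, a combinatorially defined class whose bijective members suffice for pointwise density \cite[Theorem 6.2]{HS}.

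\begin{theorem}\label{ThmD}
Let $F$ be a finitely generated non-abelian free group.
\begin{itemize}
\item[(i)] There is a linearly independent sequence $(\alpha_i)$ in $\cH(F)$ such that, for $\lambda\in\R\setminus\Z$, no quasimorphism $f:F\to F$ satisfies $f^\sharp\alpha_i=\lambda\alpha_i$ for all $i$.
\item[(ii)] Let $\mathcal U$ be the span of all $f^\sharp\alpha$, where $\alpha\in\Hom(F,\R)$ and $f:F\to F$ is injective and quasi-Ulam. Then even the closure of $\mathcal U$ for the defect seminorm has infinite codimension in $\cH(F)$.
\end{itemize}
\end{theorem}

The article is organized as follows. Section \ref{SecPrelim} collects preliminaries, and Section \ref{SecFinite} contains the proof of Theorem \ref{ThmA}. In Section \ref{SecNormed} we reduce Theorem \ref{ThmB} to two properties of a group and verify them for free groups. In Section \ref{SecHyp} we verify them for torsion-free hyperbolic groups. Section \ref{SecLimits} establishes Theorem \ref{ThmD} and compares our maps with quasi-Ulam maps.

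\section{Preliminaries on quasimorphisms}\label{SecPrelim}

\subsection{General properties}
Every $\alpha\in\cH(G)$ is conjugation-invariant and satisfies
\begin{equation}\label{EqBasic}
\Big|\alpha(g_1\cdots g_l)-\sum_{j=1}^l\alpha(g_j)\Big|\le(l-1)D(\alpha),\qquad |\alpha([g,h])|\le D(\alpha),
\end{equation}
see \cite[Section 2.2]{scl}. Since every real-valued quasimorphism is a homogeneous one plus a bounded function, it suffices to test the definition of a quasimorphism $f:G\to H$ on $\cH(H)$. For the same reason $(h\circ f)^\sharp=f^\sharp h^\sharp$. Thus $f$ is invertible in $\HQGrp$ if and only if $f^\sharp$ has an inverse of the form $h^\sharp$.

For a non-empty reduced word $v$ in a free group we denote by $\phi_v(g)$ the number of occurrences of $v$ in the reduced word $g$ minus the number of occurrences of $v^{-1}$. If $g$ is cyclically reduced, then $\widehat{\phi_v}(g)$ counts these occurrences per period of the periodic word $\cdots ggg\cdots$.

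\subsection{Bijective representatives}

\begin{lemma}\label{LemBij}
Let $G$ and $H$ be countable groups with infinite conjugacy classes $C\subset G$ and $C'\subset H$. Let $u:G\to H$ and $v:H\to G$ be quasimorphisms which are mutually inverse in $\HQGrp$. Then there is a bijection $w:G\to H$ such that every $x\in G$ satisfies
\[
w(x)\in u(x)C'\quad\text{or}\quad x\in v(w(x))C.
\]
Moreover, $w$ and $w^{-1}$ are quasimorphisms, and $w^\sharp=u^\sharp$.
\end{lemma}

\begin{proof}
Enumerate both groups. Alternately, match the first unmatched $x\in G$ with an unmatched element of $u(x)C'$, and the first unmatched $y\in H$ with an unmatched element of $v(y)C$. This defines $w$.

Let $\alpha\in\cH(H)$. Then $\alpha$ is constant on $C'$ and $u^\sharp\alpha$ is constant on $C$. In the first case we therefore have $\alpha(w(x))=\alpha(u(x))+O(1)$. In the second case, with $y=w(x)$,
\[
\alpha(u(x))=u^\sharp\alpha(x)+O(1)=u^\sharp\alpha(v(y))+O(1)=\alpha(y)+O(1).
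\]
The errors do not depend on $x$, so $\alpha\circ w-\alpha\circ u$ is bounded. The same argument applies to $w^{-1}$ and $v$.
\end{proof}

\section{Transitivity on finite tuples}\label{SecFinite}

\begin{lemma}\label{LemFiniteRank}
Let $g_1,\dots,g_l\in G$ and $\psi_1,\dots,\psi_l\in\cH(G)$. Then
\[
f(x):=x\,g_1^{\lfloor\psi_1(x)\rfloor}\cdots g_l^{\lfloor\psi_l(x)\rfloor}
\]
is a quasimorphism, and $f^\sharp\alpha=\alpha+\sum_j\alpha(g_j)\psi_j$ for all $\alpha\in\cH(G)$.
\end{lemma}

\begin{proof}
By \eqref{EqBasic} and homogeneity, $\alpha\circ f$ differs from the homogeneous quasimorphism $\alpha+\sum_j\alpha(g_j)\psi_j$ by at most $lD(\alpha)+\sum_j|\alpha(g_j)|$.
\end{proof}

\begin{proposition}\label{PropGL}
Every finite-dimensional subspace $U\subseteq\cH(G)$ has a complement $U'$ such that, for each $A\in{\rm GL}(U)$, the map $A\oplus{\rm Id}_{U'}$ is induced by an element of $\QOut(G)$.
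\end{proposition}

\begin{proof}
The evaluations at elements of $G$ separate the points of $U$, so they span its dual. Hence there are $g_1,\dots,g_l\in G$ and a basis $\gamma_1,\dots,\gamma_l$ of $U$ with $\gamma_i(g_j)=\delta_{ij}$. Let $U'$ consist of those $\alpha\in\cH(G)$ which vanish at all $g_j$. Lemma \ref{LemFiniteRank} with $\psi_j:=A\gamma_j-\gamma_j$ provides a quasimorphism inducing $A\oplus{\rm Id}_{U'}$. The same construction for $A^{-1}$ provides its inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
The assignment $\alpha_i\mapsto\beta_i$ extends to an automorphism of the span of both tuples, so Proposition \ref{PropGL} gives the first claim.

If $\dim\cH(G)=\infty$, choose $\gamma_1,\dots,\gamma_k$ linearly independent modulo this span. The proposition yields an involution exchanging each $\alpha_i$ with $\gamma_i$, and another one exchanging each $\gamma_i$ with $\beta_i$.

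A group with only finite conjugacy classes is locally virtually abelian, hence amenable. So the last claim follows from Lemma \ref{LemBij}.
\end{proof}

Taking $U=\cH(G)$ extends the computation for amenable groups in \cite[Section 4]{HS}.

\begin{corollary}
If $\dim\cH(G)=l<\infty$, then $\QOut(G)\cong{\rm GL}_l(\R)$.
\end{corollary}

\begin{remark}
In a free group with generators $a,b,\dots$ the element $g=a^2b^{-1}a^{-1}b^{-1}$ satisfies $\phi_a(g)=1$ and $\widehat{\phi_{ab}}(g)=-1$. Hence $x\mapsto x\,g^{\phi_{ab}(x)-\phi_a(x)}$ represents an involution which exchanges $\phi_a$ and $\widehat{\phi_{ab}}$.
\end{remark}

\section{The category of normed groups}\label{SecNormed}

\subsection{Basic properties}
To obtain the exact equality in Theorem \ref{ThmB} we work in a finer category than $\HQGrp$. It belongs to the framework of coarse groups \cite{LV}; for finite generating sets the following norm is also studied in \cite{MSV}.

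\begin{definition}
A \emph{normed group} is a group $G$ with a generating set $S$, possibly infinite. We write $\|g\|$ for the word length with respect to all conjugates of elements of $S^{\pm1}$ together with all commutators. Two $G$-valued maps are \emph{close}, written $f\approx f'$, if $\|f(x)^{-1}f'(x)\|$ is bounded. A map $f:(G,S)\to(H,T)$ is a \emph{coarse homomorphism} if $f(S)$ is bounded and $f(xy)\approx f(x)f(y)$, uniformly in $x$ and $y$.
\end{definition}

Unless stated otherwise, finitely generated groups carry a finite generating set, whose choice does not affect boundedness. The free group $F(S)$ on a set $S$ carries its basis. This applies in particular to the free group $F_\infty$ of countably infinite rank. Direct and free products carry the union of the generating sets.

The metric $\|x^{-1}y\|$ is bi-invariant, and $xy\approx yx$. So the factors in a product of boundedly many elements may be permuted at bounded cost. Note also that an epimorphism which maps the generating set onto the generating set maps balls onto balls.

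\begin{lemma}\label{LemAdditive}
Normed groups and closeness classes of coarse homomorphisms form an additive category $\mathfrak N$. Addition is the pointwise product, and the direct sum is the direct product. Isomorphisms in $\mathfrak N$ between groups with finite generating sets induce isomorphisms in $\HQGrp$.
\end{lemma}

\begin{proof}
A coarse homomorphism satisfies $f(x^{-1})\approx f(x)^{-1}$, hence $f(yxy^{-1})\approx f(x)$ and $f([x,y])\approx1$. It is therefore bounded on the unit ball, and thus on every ball. Since $f(x)^{-1}f(y)\approx f(x^{-1}y)$, it preserves closeness. So composition is well-defined. Permuting factors shows that pointwise products and inverses of coarse homomorphisms are coarse homomorphisms, and that the resulting group law on morphisms is abelian. Composition is bilinear because $h(f(x)f'(x))\approx h(f(x))h(f'(x))$. The inclusions and projections of a direct product satisfy the biproduct identities.

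If $T$ is finite, then by \eqref{EqBasic} every $\alpha\in\cH(H)$ is bounded on bounded subsets of $(H,T)$. Hence coarse homomorphisms into $(H,T)$ are quasimorphisms, and close ones induce the same linear map.
\end{proof}

We call $W$ a \emph{retract} of $X$ if there are morphisms $s:W\to X$ and $r:X\to W$ in $\mathfrak N$ with $rs=1$.

\begin{lemma}\label{LemRetract}
In this situation assume that $W\cong W\oplus Z$. Then there is an isomorphism $\Phi:X\to X\oplus Z$ such that $(p,0)\Phi=p$ for every morphism $p$ with $ps=0$.
\end{lemma}

\begin{proof}
Let $\theta:W\to W\oplus Z$ be an isomorphism, and let $\iota:X\to X\oplus Z$ and ${\rm pr}:X\oplus Z\to X$ be the canonical maps. Put
\[
\Phi:=\iota(1-sr)+(s\oplus1)\theta r,\qquad \Psi:=(1-sr){\rm pr}+s\theta^{-1}(r\oplus1).
\]
Since $(1-sr)s=0$ and $r(1-sr)=0$, the mixed terms in $\Psi\Phi$ and $\Phi\Psi$ vanish, and both products equal $1$. The formula for $(p,0)\Phi$ is immediate.
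\end{proof}

\subsection{Free products}
A map $f$ between groups is \emph{odd} if $f(1)=1$ and $f(x^{-1})=f(x)^{-1}$. The following is a version of Rolli's construction \cite{Rolli}.

\begin{lemma}\label{LemFree}
Let $f_i:G_i\to H$ be odd coarse homomorphisms with constants independent of $i$. Define $f:\ast_iG_i\to H$ by applying the maps $f_i$ to the syllables of the normal form and multiplying the results. Then $f$ is a coarse homomorphism.
\end{lemma}

\begin{proof}
Write $g=g'v$ and $h=v^{-1}h'$ in normal form, where $v$ consists of as many syllables as possible. By oddness $f(g)f(h)=f(g')f(h')$. Either this equals $f(gh)$, or $f(gh)$ arises from it by replacing one factor $f_i(x)f_i(x')$ by $f_i(xx')$. Now use bi-invariance.
\end{proof}

For groups $A$ and $B$ let $I(A,B)$ be the group $A*B$ with the generating set $A\cup B$. Put $I:=I(\Z,\Z)$.

\begin{proposition}\label{PropSum}
If $A$ and $B$ are countably infinite torsion-free normed groups, then $A*B\cong A\oplus B\oplus I$ in $\mathfrak N$.
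\end{proposition}

\begin{proof}
Let $\iota_A,\iota_B,\pi_A,\pi_B$ be the inclusions and projections of the free product. Let $\kappa:A*B\to I(A,B)$ be the identity map, and define
\[
\lambda:I(A,B)\to A*B,\qquad \lambda(g):=g\,\pi_A(g)^{-1}\pi_B(g)^{-1}.
\]
We have $\lambda(gh)\approx\lambda(g)\lambda(h)$, and $\lambda$ is trivial on $A\cup B$. So $\lambda$ is a morphism. By definition $\iota_A\pi_A+\iota_B\pi_B+\lambda\kappa=1$, and $\pi_A\lambda$, $\pi_B\lambda$ vanish. Since $A$ and $B$ are bounded in $I(A,B)$, also $\kappa\iota_A$ and $\kappa\iota_B$ vanish and $\kappa\lambda=1$. Together with the obvious relations between the inclusions and projections this shows that $A*B\cong A\oplus B\oplus I(A,B)$.

As $A$ and $B$ contain no involutions, there are odd bijections $A\to\Z$ and $B\to\Z$. Applied syllable by syllable they give a bijection $I(A,B)\to I$. Any map with bounded image is a coarse homomorphism, so Lemma \ref{LemFree} applies to this bijection and to its inverse.
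\end{proof}

\begin{definition}
A normed group $(G,S)$ is \emph{split} if the canonical map $F(S)\to G$ has a set-theoretic section which is an odd coarse homomorphism.
\end{definition}

\begin{proposition}\label{PropAbsorb}
If $G$ is countably infinite, torsion-free and split, then $F_\infty\cong F_\infty\oplus G$.
\end{proposition}

\begin{proof}
Let $W$ be the free product of countably infinitely many copies of $G$. Then $W\cong W*G\cong W\oplus G\oplus I$ by Proposition \ref{PropSum}. By Lemma \ref{LemFree} the sections on the factors combine to a coarse homomorphism $W\to\ast_{\mathbb N}F(S)\cong F_\infty$, which is a section of the canonical homomorphism. So $W$ is a retract of $F_\infty$, and Lemma \ref{LemRetract} yields
\[
F_\infty\cong F_\infty\oplus G\oplus I.
\]
We may apply this to the group $\Z$ with the generating set $\Z$. This normed group is bounded, hence a zero object, and it is split because it has an odd section with values in the unit ball. We obtain $F_\infty\cong F_\infty\oplus I$. Thus $F_\infty\oplus G\cong F_\infty\oplus I\oplus G\cong F_\infty$.
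\end{proof}

\subsection{A criterion for transitivity}

\begin{definition}
Let $\Gamma\ne1$ be a finitely generated torsion-free group whose non-trivial conjugacy classes are infinite. We call $\Gamma$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $\Gamma$ is split, and
\item[(A2)] for every normal subgroup $N\ne1$ there are coarse homomorphisms $s:F_\infty\to\Gamma$ and $r:\Gamma\to F_\infty$ with $r\circ s={\rm Id}$ and $s(F_\infty)\subseteq N$.
\end{itemize}
\end{definition}

\begin{proposition}\label{PropCriterion}
The conclusion of Theorem \ref{ThmB} holds for all admissible groups $\Gamma$ and $\Gamma'$.
\end{proposition}

\begin{proof}
Apply (A2) to $\ker p$ and $\ker q$. By Proposition \ref{PropAbsorb} and Lemma \ref{LemRetract} there are isomorphisms $\Phi:\Gamma\to\Gamma\oplus\Gamma'$ and $\Phi':\Gamma'\to\Gamma\oplus\Gamma'$ with
\[
(p,0)\Phi=p,\qquad(0,q)\Phi'=q.
\]
The homomorphism $F(S)\to\Gamma\to G$ lifts through $q$ to a homomorphism $F(S)\to\Gamma'$. Composing with the section from (A1) gives a morphism $\lambda:\Gamma\to\Gamma'$ with $q\lambda=p$. Likewise there is $\mu:\Gamma'\to\Gamma$ with $p\mu=q$. The automorphisms
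\[
M:=\begin{pmatrix}1&\mu\\0&1\end{pmatrix},\qquad M':=\begin{pmatrix}1&0\\\lambda&1\end{pmatrix}
\]
of $\Gamma\oplus\Gamma'$ satisfy $(p,0)M=(p,q)=(0,q)M'$. Hence $\Phi'^{-1}M'M^{-1}\Phi$ is an isomorphism $\Gamma\to\Gamma'$. Representatives $u$ of it and $v$ of its inverse satisfy $q\circ u\approx p$ and $p\circ v\approx q$.

The elements $q(u(x))^{-1}p(x)$ form a bounded subset of $G$, so they have lifts $c(x)$ in a bounded subset of $\Gamma'$. Replacing $u(x)$ by $u(x)c(x)$ we achieve $q\circ u=p$ exactly. In the same way we achieve $p\circ v=q$.

By Lemma \ref{LemAdditive} we may now apply Lemma \ref{LemBij}, with non-trivial conjugacy classes $C\subset\ker p$ and $C'\subset\ker q$. Each of the two alternatives in that lemma implies $q(w(x))=p(x)$.
\end{proof}

\subsection{The case of free groups}

\begin{proposition}\label{PropFreeAdm}
The group $F_n$ is admissible for $2\le n<\infty$.
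\end{proposition}

\begin{proof}
Only (A2) requires proof. Write $F_n=F_{n-1}*\langle b\rangle$. Conjugating a non-trivial element of $N$ by a high power of a generator of $F_{n-1}$, we find $g\in N\setminus\{1\}$ whose first and last syllables lie in $F_{n-1}$. Let $|g|$ be its word length. For $i\ge1$ put $k_i:=4i+3$, $m_i:=4(i+|g|)+1$ and
\[
w_i:=b^{k_i}\,g\,b^{m_i}\,g\,b^{-m_i-2k_i}\,g\,b^{k_i}.
\]
This is a product of three conjugates of $g$. So the homomorphism $s:F_\infty\to F_n$ which sends the basis element $x_i$ to $w_i$ is a coarse homomorphism with image in $N$. Define $r:F_n\to F_\infty$ by Lemma \ref{LemFree}, sending the syllables $b^{\pm m_i}$ to $x_i^{\pm1}$ and all other syllables to $1$.

In a reduced word in the $w_i$, the syllable at each junction is $b^{\pm k_i\pm k_j}$ with a non-zero even exponent. So no further cancellation occurs. The $b$-exponents inside $g$ are smaller in absolute value than all $m_i$. Finally $k_i\equiv m_i+2k_i\equiv3$ and $m_i\equiv1$ modulo $4$. Hence $r$ reads only the displayed syllable $b^{\pm m_i}$ in each $w_i^{\pm1}$, and $r\circ s={\rm Id}$.
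\end{proof}

This completes the proof of Theorem \ref{ThmB} for free groups.

\section{The case of hyperbolic groups}\label{SecHyp}

In this section $\Gamma$ is a non-elementary torsion-free hyperbolic group with finite generating set $S$, word metric $d_S$ and Gromov product $(x|y)_o$. We fix $\delta\ge1$ such that geodesic triangles are $\delta$-thin and
\[
(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta.
\]
We use the standard geometry of such groups \cite[Chapters III.H, III.$\Gamma$]{BH}. The centralizer $E(g)$ of an element $g\ne1$ is infinite cyclic and malnormal. So two such centralizers coincide or intersect trivially, and non-trivial conjugacy classes are infinite. Two elements are \emph{commensurable} if they have conjugate non-zero powers. We quote two further results.
\begin{itemize}
\item[(H1)] Every non-cyclic subgroup of $\Gamma$ contains infinitely many pairwise non-commensurable elements \cite[Lemma 3.8]{Ol}.
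\item[(H2)] If $c_1,\dots,c_l\ne1$ are pairwise non-commensurable, then there are $\psi_i\in\cH(\Gamma)$ with $\psi_i(c_j)=\delta_{ij}$. This is a case of the separation theorem of \cite{CF}.
\end{itemize}

\subsection{Stable markers}
Here $O(t)$ denotes a quantity bounded by an absolute constant times $t$. We fix constants
\[
\delta\ll t_0\ll t_1\ll t_2\ll\Theta,
\]
each a sufficiently large multiple of the previous one, and an integer $L\gg\Theta$ which we are free to enlarge.

\begin{definition}
A \emph{marker} is a triple $m=(m^-,m^0,m^+)$ in $\Gamma$ with $d_S(m^0,m^\pm)=L$ and $d_S(m^-,m^+)=2L$. Its \emph{center} is $m^0$ and its \emph{reverse} is $\overline m:=(m^+,m^0,m^-)$. Put
\[
V_t(m):=\{y\in\Gamma\mid(m^0|y)_{m^+}\le t\}.
\]
A pair $(x,y)$ \emph{$t$-crosses} $m$ if $x\in V_t(\overline m)$ and $y\in V_t(m)$.

A set $\cM$ of markers, invariant under $\Gamma$ and under reversal, is \emph{sparse} if any two distinct members which are $\Theta$-crossed by a common pair have centers more than $\Theta$ apart.
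\end{definition}

Suppose that $(x,y)$ $t$-crosses $m$, where $\delta\le t\le\Theta$. Then $(x|m^-)_{m^0}$ and $(y|m^+)_{m^0}$ are at least $L-t$, whereas $(m^-|m^+)_{m^0}=0$. Hyperbolicity gives
\begin{equation}\label{EqCross}
(x|y)_{m^0}\le2\delta,\qquad (x|y)_{m^\pm}=O(t),\qquad d_S(x,m^\pm)=d_S(x,m^0)\pm L+O(t).
\end{equation}
Thus a geodesic $[x,y]$ passes $O(\delta)$-close to $m^0$ and $O(t)$-close to $m^\pm$. In particular, the distance between the centers of two such markers is the difference of their distances from $x$, up to $O(\delta)$.

Given $x,y,z\in\Gamma$, let $\Delta_x$ be the open ball of radius $(y|z)_x$ around $x$. Define $\Delta_y$ and $\Delta_z$ analogously.

\begin{proposition}\label{PropMarkers}
Let $\cM$ be sparse. There are finite sets $\cM(x,y)\subseteq\cM$, for $x,y\in\Gamma$, with the following properties.
\begin{itemize}
\item[(i)] They are $\Gamma$-equivariant, and $\cM(y,x)$ consists of the reverses of the members of $\cM(x,y)$.
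\item[(ii)] $\cM(x,y)$ contains all members of $\cM$ which are $t_0$-crossed by $(x,y)$, and all its members are $t_1$-crossed by $(x,y)$.
\item[(iii)] The number of markers centered in $\Delta_x$ which lie in exactly one of $\cM(x,y)$ and $\cM(x,z)$ is bounded independently of $x,y,z$.
\end{itemize}
\end{proposition}

\begin{proof}
Call $m_1\in\cM$ a \emph{successor} of $m\in\cM$ if some pair $(x,y)$ $t_1$-crosses both markers and $d_S(x,m_1^0)>d_S(x,m^0)$. Let $U(m)$ be the smallest set which contains $V_{t_0}(m)$ and contains every set $V_{t_2}(m_1)$ that it meets, where $m_1$ ranges over the successors of $m$. Define
\[
\cM(x,y):=\{m\in\cM\mid x\in U(\overline m),\ y\in U(m)\}.
\]
Property (i) and the first half of (ii) are clear. In Steps 1--3 we fix $m$, put $o:=m^-$, and prove $U(m)\subseteq V_{t_1}(m)$. This gives the second half of (ii), and finiteness then follows from sparseness.

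\emph{Step 1: Successors are separated.} Let $m_1$ be a successor, witnessed by $(x,y)$. By \eqref{EqCross} and sparseness, the points $o,m_1^-,m_1^0,m_1^+$ are $O(t_1)$-close to points which occur in this order on $[x,y]$, the first two at least $\Theta-O(t_1)$ apart. Hence
\begin{equation}\label{EqSucc}
o\in V_{t_2}(\overline{m_1}),\qquad d_S(o,m_1^+)\ge2L+\Theta/2.
\end{equation}
Applying \eqref{EqCross} again we find a constant $R=O(t_2)$ such that
\begin{equation}\label{EqShadow}
(y'|m_1^+)_o\ge d_S(o,m_1^+)-R\qquad\text{for all }y'\in V_{t_2}(m_1).
\end{equation}

Let $m_2$ be a successor with $d_S(m_1^+,m_2^+)\le\Theta/2$. Then $(o,m_1^+)$ $\Theta$-crosses both $m_1$ and $m_2$. Moreover $d_S(o,m_i^0)=d_S(o,m_i^+)-L+O(t_2)$ for $i=1,2$. So the centers are at most $\Theta/2+O(t_2)\le\Theta$ apart, and $m_1=m_2$ by sparseness. Thus the points $m_i^+$ of distinct successors are more than $\Theta/2$ apart.

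\emph{Step 2: Chains are small.} Let $m_1,\dots,m_k$ be distinct successors such that $V_{t_2}(m_i)$ meets $V_{t_2}(m_{i+1})$ for $i<k$. Put $p_i:=m_i^+$ and $n:=\min_id_S(o,p_i)$. We show by induction on $k$ that
\begin{equation}\label{EqChain}
(p_i|p_j)_o\ge n-R-3\delta\qquad\text{for all }i,j.
\end{equation}
By \eqref{EqShadow} we have $(p_i|p_{i+1})_o\ge n-R-\delta$. Call $p_i$ \emph{low} if $d_S(o,p_i)<n+\Theta/8$. At least one point is low. By induction, any two points in a consecutive run of non-low points have Gromov product at least $n+\Theta/8-R-3\delta\ge n$.

Two low points with no low point between them would therefore have Gromov product at least $n-R-3\delta$. Their distance would be at most $\Theta/4+2R+6\delta\le\Theta/2$, contradicting Step 1. So there is exactly one low point $p$. Every $p_i$ satisfies $(p_i|p)_o\ge n-R-2\delta$, and \eqref{EqChain} follows.

\emph{Step 3: The upper bound.} Every $y\in U(m)\setminus V_{t_0}(m)$ is joined to some $y_0\in V_{t_0}(m)$ by a chain as in Step 2. By \eqref{EqSucc}, \eqref{EqShadow} and \eqref{EqChain} we have $(y|y_0)_o\ge n-R-5\delta\ge2L$. By \eqref{EqCross} we have $(y_0|m^+)_o\ge2L-O(t_0)$. Hence $(y|m^+)_o\ge2L-O(t_0)$. Since $m^0$ lies on a geodesic from $m^+$ to $o$, we conclude that
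\[
(m^0|y)_{m^+}\le(o|y)_{m^+}=O(t_0),
\]
so $y\in V_{t_1}(m)$.

\emph{Step 4: Stability.} Consider the members $m$ of $\cM(x,y)$ with $d_S(x,m^0)\le(y|z)_x-2L$. If there are any, let $m_1$ be the one whose center is farthest from $x$. Then $(y|m_1^+)_x\ge d_S(x,m_1^+)-O(t_1)$ and $(y|z)_x\ge d_S(x,m_1^+)$. Hence $(x|z)_{m_1^+}=O(t_1)$. As $(x|m_1^0)_{m_1^+}\ge L-\delta$, this implies $(m_1^0|z)_{m_1^+}=O(t_1)$. So both $y$ and $z$ lie in $V_{t_2}(m_1)$.

Every other marker $m$ under consideration has $m_1$ as a successor. Since $y\in U(m)$, the definition of $U(m)$ gives $z\in U(m)$, whence $m\in\cM(x,z)$. By sparseness only boundedly many further members of $\cM(x,y)$ are centered in $\Delta_x$. Exchanging $y$ and $z$ completes the proof of (iii).
\end{proof}

We regard $\cM(x,y)$ as a sequence, ordered by the distance of the centers from $x$. The centers $p$ are more than $\Theta$ apart and satisfy $(x|y)_p\le2\delta$. So this order is total, and it is reversed when $x$ and $y$ are exchanged. Writing $\overline Q$ for the reverse of a sequence $Q$, we obtain the following \emph{tripod property}.
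\begin{itemize}
\item[(T)] For all $x,y,z$ there are sequences $Q_x,Q_y,Q_z$ such that the sequences attached to $(x,y)$, $(y,z)$ and $(z,x)$ arise from $Q_x\overline{Q_y}$, $Q_y\overline{Q_z}$ and $Q_z\overline{Q_x}$ by inserting a uniformly bounded number of terms.
\end{itemize}
Indeed, let $Q_x$ consist of the common terms of $\cM(x,y)$ and $\cM(x,z)$ centered in $\Delta_x$, and similarly for $y$ and $z$. The radii of $\Delta_x$ and $\Delta_y$ add up to $d_S(x,y)$. So in $\cM(x,y)$ the centers in $\Delta_x$ precede those in $\Delta_y$, and at most one center lies in neither ball. Now apply (iii).

\subsection{Hyperbolic groups are split}
A \emph{family} is an orbit of markers under $\Gamma$ and reversal. There are finitely many families. We call a marker \emph{periodic} if its family is not sparse.

\begin{lemma}\label{LemPeriodic}
There are pairwise non-commensurable elements $c_1,\dots,c_l\ne1$ and a finite set $B\subset\Gamma$ such that the following holds for large $L$. If $(q_j)$ is a geodesic and $(q_{j-L},q_j,q_{j+L})$ is periodic for all $a\le j\le b$, then $q_a^{-1}q_b\in B\langle c_i\rangle B$ for some $i$.
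\end{lemma}

\begin{proof}
A family which is not sparse contains two distinct markers which are $\Theta$-crossed by a common pair and have centers at most $\Theta$ apart. By \eqref{EqCross} their corresponding points are $O(\Theta)$-close. If one of them is $m$, the other is $hm$ or $h\overline m$ with $h\ne1$. In both cases $h^2\ne1$ moves the three points of $m$ by at most $\Theta_1=O(\Theta)$. By translation, such an element exists for every marker in the family.

We thus obtain $k_j\ne1$ moving $q_j$ and $q_{j+L}$ by at most $\Theta_1$. For $a\le j<b$ put
\[
k:=q_j^{-1}k_jq_j,\qquad k':=q_j^{-1}k_{j+1}q_j,\qquad v:=q_j^{-1}q_{j+L}.
\]
The four elements $k$, $k'$, $v^{-1}kv$, $v^{-1}k'v$ have word length at most $\Theta_1+2$. If $E(k)\ne E(k')$, then they determine $v$. This leaves finitely many possibilities for $v$, independently of $L$, which is impossible for large $L$ because $v$ has length $L$. So all $k_j$ have the same centralizer $E$.

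Each $q_j^{-1}Eq_j$ is the centralizer of a non-trivial element of length at most $\Theta_1$. Let $\langle c_1\rangle,\dots,\langle c_l\rangle$ represent the conjugacy classes of these finitely many subgroups, and let $B$ be a finite symmetric set of conjugating elements. The $c_i$ are pairwise non-commensurable. We have $q_a^{-1}Eq_a=e\langle c_i\rangle e^{-1}$ and $q_b^{-1}Eq_b=e'\langle c_i\rangle e'^{-1}$ for some $i$ and some $e,e'\in B$. Then $e^{-1}q_a^{-1}q_be'$ normalizes $\langle c_i\rangle$, hence lies in it.
\end{proof}

\begin{proposition}\label{PropSplit}
The group $\Gamma$ satisfies {\rm(A1)}.
\end{proposition}

\begin{proof}
Let $\cM_1,\dots,\cM_J$ be the sparse families, and let $P_j(x,y)$ be the set of centers of $\cM_j(x,y)$. For $j=1,\dots,J$ in turn, select those points of $P_j(x,y)$ which are more than $\Theta$ away from all points selected at earlier stages. The resulting set $P(x,y)$ is $\Theta$-separated, equivariant and symmetric in $x$ and $y$. Every point of every $P_j(x,y)$ is within $\Theta$ of it.

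Whether a point is selected depends only on the sets $P_j(x,y)$ within distance $J\Theta$ of that point. So a point of $\Delta_x$ which lies in exactly one of $P(x,y)$ and $P(x,z)$ is within $J\Theta$ either of one of the exceptional centers from Proposition \ref{PropMarkers}(iii) or of the complement of $\Delta_x$. There are boundedly many such points. Consequently the sets $P(x,y)$, ordered by distance from $x$, satisfy (T), by the argument given above.

Let $p,p'$ be consecutive terms of the sequence $x,P(x,y),y$. Put $a:=d_S(x,p)$ and $b:=d_S(x,p')$, and let $(q_j)$ be a geodesic from $q_0=x$ to $y$. For $a+2L\le j\le b-2L$ the marker $(q_{j-L},q_j,q_{j+L})$ is $0$-crossed by $(x,y)$. It must be periodic, since otherwise some point of $P(x,y)$ would be within $\Theta$ of $q_j$, and hence between $p$ and $p'$. By Lemma \ref{LemPeriodic} there is a ball $B'$ of the word metric, independent of $x$ and $y$, such that
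\[
p^{-1}p'\in\Omega:=\bigcup_iB'\langle c_i\rangle B'.
\]

Fix lifts $\widetilde c_i\in F(S)$ of the $c_i$. Choose an odd lift $\Omega\to F(S)$, $h\mapsto\widetilde h$, such that each $\widetilde h$ is a power of some $\widetilde c_i$ multiplied on both sides by words of uniformly bounded length. If $p_0,\dots,p_k$ is the sequence $1,P(1,g),g$, put
\[
\sigma(g):=\widetilde{p_0^{-1}p_1}\cdots\widetilde{p_{k-1}^{-1}p_k}.
\]
Then $\sigma$ is an odd section of $F(S)\to\Gamma$.

The element $\sigma(g)\sigma(h)\sigma(gh)^{-1}$ is the product of the lifts along the three sequences of the triangle $1,g,gh$. By (T), each of the sequences $Q_x,Q_y,Q_z$ of this triangle breaks into boundedly many blocks which are consecutive in both sides containing them. Each block contributes a factor $X$ and a factor $X^{-1}$. Deleting such a pair changes the product by one commutator. After these deletions only boundedly many lifts of elements of $\Omega$ remain. Therefore
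\[
\sigma(g)\sigma(h)\sigma(gh)^{-1}\approx\widetilde c_1^{\,K_1}\cdots\widetilde c_l^{\,K_l}
\]
for certain integers $K_i=K_i(g,h)$. The left-hand side maps to $1$ in $\Gamma$, so $c_1^{K_1}\cdots c_l^{K_l}$ has uniformly bounded norm. Evaluating the quasimorphisms from (H2) shows that the $K_i$ are uniformly bounded. Hence $\sigma$ is a coarse homomorphism.
\end{proof}

\subsection{Free retracts inside normal subgroups}

\begin{proposition}\label{PropNormal}
The group $\Gamma$ satisfies {\rm(A2)}.
\end{proposition}

\begin{proof}
By Proposition \ref{PropFreeAdm} it suffices to prove (A2) with $F_2=\langle x_1,x_2\rangle$ in place of $F_\infty$. A normal subgroup $N\ne1$ is not cyclic, so by (H1) it contains pairwise non-commensurable elements $a_1,b_1,a_2,b_2\ne1$. We call the left cosets of their four centralizers \emph{axes}. Axes are uniformly quasi-geodesic lines. For each $t$, the $t$-neighborhoods of two distinct axes intersect in a set of uniformly bounded diameter. Below, ``near'' and ``bounded'' refer to constants which do not depend on $L$ or on the integer $K$ chosen later.

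Fix a geodesic line from $a_i^{-\infty}$ to $b_i^{+\infty}$ and a vertex on it. Let $m_i$ be the marker on this line centered at this vertex and pointing towards $b_i^{+\infty}$. Let $\cM$ be the union of the families of $m_1$ and $m_2$.

Suppose that $(x,y)$ $\Theta$-crosses $\gamma m_i$. Then $[x,y]$ passes near $\gamma$. Up to a bounded loss of length, it follows $\gamma E(a_i)$ for length $L$ before that point and $\gamma E(b_i)$ for length $L$ after it, in the directions of $a_i$ and $b_i$ respectively. For $\gamma\overline{m_i}$ the order and the directions are reversed. If $L$ is large, the geodesic and the position of the center up to $\Theta$ determine this ordered pair of axes, since distinct axes have bounded overlap. The pair in turn determines the marker, because $\gamma$ is the only common point of the two axes. So $\cM$ is sparse, and $m_1,\overline{m_1},m_2,\overline{m_2}$ lie in distinct $\Gamma$-orbits.

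Define $r(g)\in F_2$ by reading the sequence $\cM(1,g)$, writing $x_i$ for each $\gamma m_i$ and $x_i^{-1}$ for each $\gamma\overline{m_i}$. Then $r$ is odd, and (T) gives $r(g)r(h)r(gh)^{-1}\approx1$. So $r$ is a coarse homomorphism.

Now choose $K\gg L$ and define a homomorphism $s:F_2\to N$ by $s(x_i):=a_i^Kb_i^K$. A reduced word $w\in F_2$ determines a broken path from $1$ to $s(w)$, consisting of long segments on axes, and consecutive segments lie on distinct axes. By bounded overlap and the local-to-global principle, this path is a quasi-geodesic with constants independent of $K$ and $w$. So it stays near $[1,s(w)]$.

Let $\gamma$ be the corner in the middle of a block $a_i^Kb_i^K$. As $K\to\infty$, the points $\gamma^{-1}$ and $\gamma^{-1}s(w)$ converge to $a_i^{-\infty}$ and $b_i^{+\infty}$, uniformly in $w$. So for large $K$ the pair $(1,s(w))$ crosses $\gamma m_i$ with tolerance $O(\delta)\le t_0$. Likewise each block $b_i^{-K}a_i^{-K}$ yields a $t_0$-crossed translate of $\overline{m_i}$.

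Conversely, consider a member of $\cM$ which is $t_1$-crossed by $(1,s(w))$. Each of its two axes runs near a segment of the broken path for a length comparable to $L$, so it is the axis of that segment. Since $K\gg L$, the two segments are consecutive. In view of their directions, they are labelled $a_i^K,b_i^K$ or $b_i^{-K},a_i^{-K}$. These pairs occur only in the middle of a block. By Proposition \ref{PropMarkers}(ii), the sequence $\cM(1,s(w))$ therefore consists of exactly one marker for each letter of $w$, and $r(s(w))=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
By Propositions \ref{PropSplit} and \ref{PropNormal} the groups $\Gamma$ and $\Gamma'$ are admissible. Apply Proposition \ref{PropCriterion}.
\end{proof}

\begin{remark}
Torsion-freeness enters both the free product argument and the construction of markers. We do not know whether Corollary \ref{CorC} holds for all non-elementary hyperbolic groups.
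\end{remark}

\section{Limits of transitivity and comparison to quasi-Ulam maps}\label{SecLimits}

In this section $F=F_n$ with $2\le n<\infty$, and $a,b$ are two of the basis elements.

\subsection{Infinite sequences}

\begin{proof}[Proof of Theorem \ref{ThmD}(i)]
Write $F=F_{n-1}*\langle b\rangle$. For $i\ge1$ let $\rho_i(g)$ be the number of syllables $b^i$ in $g$ minus the number of syllables $b^{-i}$. Then $\rho:=(\rho_i):F\to\ell^1$ has integer coordinates and satisfies $\|\rho(gh)-\rho(g)-\rho(h)\|_1\le3$. So $\langle c,\rho\rangle$ is a quasimorphism for each $c\in\ell^\infty$, as in \cite{Rolli}. The homogenizations $\alpha_i:=\widehat{\rho_i}$ are linearly independent, since $\alpha_i(ab^j)=\delta_{ij}$.

Suppose that $f$ is a quasimorphism with $f^\sharp\alpha_i=\lambda\alpha_i$ for all $i$. Each $\langle c,\rho\circ f\rangle$ has finite defect. By the uniform boundedness principle, $\rho\circ f$ has finite defect $D$ in the $\ell^1$-norm. Hence
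\[
\|\rho(f(g^N))/N-\rho(f(g))\|_1\le D
\]
for all $g$ and all $N\ge1$. Take $g=ab\,ab^2\cdots ab^k$ and let $N\to\infty$. The first $k$ coordinates of $\rho(f(g^N))/N$ tend to $\lambda$, so $k\cdot{\rm dist}(\lambda,\Z)\le D$. Since $k$ is arbitrary, $\lambda\in\Z$.
\end{proof}

\subsection{Quasi-Ulam maps}
Let $B_R$ be the ball of radius $R$ for the word length $|\cdot|$. Following \cite[Section 6]{HS}, a map $f:F\to F$ is \emph{quasi-Ulam} if for some $C$ we have
\[
f(vw)\in B_Cf(v)B_Cf(w)B_C\ \text{ whenever $vw$ is reduced},\qquad f(w^{-1})\in B_Cf(w)^{-1}B_C.
\]
Such maps are quasimorphisms \cite[Section 5.2]{HS}. We fix an injective quasi-Ulam map $f$ and enlarge $C$ so that $f(B_1)\subseteq B_C$. Then $|f(w)|\le4C|w|+C$.

Call $Z\in F$ \emph{$R$-rigid} if $cZ=Zc'$ with $c,c'\in B_R$ implies $c=c'=1$. For fixed $c\ne1$ and $c'$, the solutions $Z$ lie in one coset of a cyclic subgroup. So the number of non-rigid elements in $B_N$ grows at most linearly in $N$. Since $f$ is injective, every set of reduced words of exponential growth contains a word $z$ for which $f(z)$ is $R$-rigid.

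\begin{lemma}\label{LemPath}
There is a constant $K$ with the following property. For every reduced word $w=s_1\cdots s_l$ there are $y_0,\dots,y_l\in F$ such that, with $w_{ij}:=s_{i+1}\cdots s_j$,
\[
y_i^{-1}y_j\in B_Cf(w_{ij})B_C\qquad\text{for }i<j,
\]
and $y_j$ is within $K$ of the geodesic $[y_i,y_k]$ whenever $i\le j\le k$.
\end{lemma}

\begin{proof}
Put $M:=4Cl+3C$. Choose $z$ such that $zw$ is reduced and $Z:=f(z)$ is $3M$-rigid. Write $f(zw_{0i})=e_iZy_i$ with $e_i\in B_C$ and $y_i\in B_M$. For $i<j$ there are $e,e',e''\in B_C$ with
\[
e_jZy_j=e\,e_iZy_i\,e'f(w_{ij})e''.
\]
Rigidity forces $y_j=y_ie'f(w_{ij})e''$, which is the first claim.

Consecutive points $y_i$ are at most $3C$ apart. Let $\mu$ be the median of $y_i,y_j,y_k$ in the Cayley tree. It lies on $[y_i,y_j]$ and on $[y_j,y_k]$, so there are $i'\le j\le k'$ such that $y_{i'}$ and $y_{k'}$ are within $3C$ of $\mu$. Then $|f(w_{i'k'})|\le8C$. By injectivity $k'-i'$ is bounded independently of $w$, and hence so is the distance from $y_j$ to $\mu$.
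\end{proof}

Let $\mathcal P$ be the set of positive words in $a,b$ which begin and end with $a$ and do not contain $b^2$. This set has exponential growth.

\begin{lemma}\label{LemMagic}
There is $z\in\mathcal P$ such that $\psi(zuzu')=\psi(zu)+\psi(zu')$ for all positive words $u,u'$ and all $\psi\in f^\sharp\Hom(F,\R)$.
\end{lemma}

\begin{proof}
Put $K':=K+6C$ and $R:=4K'+4C$. Choose $z\in\mathcal P$ such that $Z:=f(z)$ is $R$-rigid. Apply Lemma \ref{LemPath} to a positive word $w=zu_1z\cdots u_kz$. For each displayed copy of $z$ we obtain a point $x_j$, $0\le j\le k$, such that $x_j$ and $x_jZ$ are within $C$ of the points $y_i$ at the two ends of this copy. Then $\theta:=x_{j-1}^{-1}x_j$ has the following two properties, where $u=u_j$:
\begin{itemize}
\item[(a)] $\theta Z\in B_{2C}f(zuz)B_{2C}$;
\item[(b)] $Z$ and $\theta$ are within $K+2C$ of $[1,\theta Z]$.
\end{itemize}

We claim that these properties determine $\theta$ in terms of $u$. If $\theta'$ also has them, then $\theta'Z=c\theta Zc'$ with $c,c'\in B_{4C}$. The points $Z$ and $cZ$ are within $K'$ of $[1,\theta'Z]$, and their distances from $1$ differ by at most $4C$. So $|Z^{-1}cZ|\le R$, and $c=1$ by rigidity. Now $\theta$ and $\theta'$ are within $K'$ of the same geodesic, and their distances $|Zc'|$ and $|Z|$ from its endpoint differ by at most $4C$. So $|\theta^{-1}\theta'|\le R$. Since $\theta^{-1}\theta'Z=Zc'$, rigidity gives $\theta=\theta'$.

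We may thus write $\theta=\theta(u)$, and $f(w)\in B_{2C}\,\theta(u_1)\cdots\theta(u_k)Z\,B_{2C}$. Let $\psi=f^\sharp\alpha$ with $\alpha\in\Hom(F,\R)$. Taking $w=(zu)^Nz$ and $w=(zuzu')^Nz$ with $N\to\infty$ yields $\psi(zu)=\alpha(\theta(u))$ and $\psi(zuzu')=\alpha(\theta(u))+\alpha(\theta(u'))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}(ii)]
Choose distinct words $\tau_i\in\mathcal P$ such that $\tau_i$ contains every member of $\mathcal P$ of length at most $i$. Put
\[
\Lambda_i(\psi):=\psi(\tau_ib^2\tau_ib^3)-\psi(\tau_ib^2)-\psi(\tau_ib^3),
\]
so that $|\Lambda_i(\psi)|\le D(\psi)$. For large $i$ the word $\tau_i$ contains the word $z$ of Lemma \ref{LemMagic}. By that lemma and conjugation-invariance, each $\psi\in\mathcal U$ satisfies $\Lambda_i(\psi)=0$ for all large $i$.

Put $v_i:=ab^2\tau_ib^3a$. Two distinct occurrences of words from $\{v_i^{\pm1}\}$ in a reduced word share at most one letter. So any cut of a reduced word destroys at most one occurrence. It follows that for $c\in\ell^\infty$ the function $\sum_ic_i\phi_{v_i}$ is a quasimorphism of defect at most $3\|c\|_\infty$. Its homogenization $\psi_c$ satisfies $\Lambda_i(\psi_c)=c_i$. Therefore
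\[
D(\psi_c-\psi)\ge\limsup_i|c_i|\qquad\text{for all }\psi\in\mathcal U.
\]
So the quotient of $\cH(F)$ by the closure of $\mathcal U$ has a subquotient isomorphic to $\ell^\infty/c_0$.
\end{proof}

\begin{remark}
Injective quasi-Ulam maps are closed under composition. Indeed, if $w_1w_2$ is reduced, then Lemma \ref{LemPath} shows that $f(w_1w_2)$, $f(w_1)$ and $f(w_2)$ agree with $u_1u_2$, $u_1$ and $u_2$ up to bounded factors on both sides, for some reduced product $u_1u_2$. Moreover, changing the argument of a quasi-Ulam map by such factors changes its value only by such factors. The two defining conditions for a composition follow.

Theorem \ref{ThmD}(ii) therefore applies to the group generated by the automorphisms and word replacement involutions used in the proof of the main theorem of \cite{HS}. For that group the pointwise closure cannot be removed, so Theorem \ref{ThmA} requires additional maps. We make no claim about inverses of quasi-Ulam classes which are not themselves represented by injective quasi-Ulam maps.
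\end{remark}

\begin{thebibliography}{99}

\bibitem{BBFS}
M.~Bestvina, K.~Bromberg, K.~Fujiwara, and A.~Sisto.
Acylindrical actions on projection complexes.
{\em Enseign. Math.}, 65:1--32, 2019.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
{\em Metric spaces of non-positive curvature}.
Springer, Berlin, 1999.

\bibitem{Brooks}
R.~Brooks.
Some remarks on bounded cohomology.
In {\em Riemann surfaces and related topics}, Ann. of Math. Stud. 97, pages 53--63. Princeton Univ. Press, 1981.

\bibitem{scl}
D.~Calegari.
{\em scl}, volume 20 of {\em MSJ Memoirs}.
Mathematical Society of Japan, Tokyo, 2009.

\bibitem{CF}
D.~Calegari and K.~Fujiwara.
Stable commutator length in word-hyperbolic groups.
{\em Groups Geom. Dyn.}, 4:59--90, 2010.

\bibitem{EF}
D.~B.~A. Epstein and K.~Fujiwara.
The second bounded cohomology of word-hyperbolic groups.
{\em Topology}, 36:1275--1289, 1997.

\bibitem{FF}
F.~Fournier-Facio.
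Infinite sums of Brooks quasimorphisms and cup products in bounded cohomology.
arXiv:2002.10323.

\bibitem{FK}
K.~Fujiwara and M.~Kapovich.
On quasihomomorphisms with noncommutative targets.
{\em Geom. Funct. Anal.}, 26:478--519, 2016.

\bibitem{HS}
T.~Hartnick and P.~Schweitzer.
On quasioutomorphism groups of free groups and their transitivity properties.
arXiv:1403.2786.

\bibitem{Krieger}
W.~Krieger.
On the subsystems of topological Markov chains.
{\em Ergodic Theory Dynam. Systems}, 2:195--202, 1982.

\bibitem{LV}
A.~Leitner and F.~Vigolo.
An invitation to coarse groups.
arXiv:2203.08591.

\bibitem{LR}
J.~Lindenstrauss and H.~P. Rosenthal.
Automorphisms in $c_0$, $l_1$ and $m$.
{\em Israel J. Math.}, 7:227--239, 1969.

\bibitem{MSV}
A.~Minasyan, A.~Sisto, and F.~Vigolo.
On automorphisms, quasimorphisms, and coarse automorphisms of acylindrically hyperbolic groups.
arXiv:2509.04238.

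\bibitem{Ol}
A.~Yu. Olshanskii.
On residualing homomorphisms and $G$-subgroups of hyperbolic groups.
{\em Internat. J. Algebra Comput.}, 3:365--409, 1993.

\bibitem{Pel}
A.~Pe\l czy\'nski.
Projections in certain Banach spaces.
{\em Studia Math.}, 19:209--228, 1960.

\bibitem{PSZ}
H.~Petyt, D.~Spriano, and A.~Zalloum.
Stable cylinders and fine structures for hyperbolic groups and curve graphs.
arXiv:2501.13600.

\bibitem{RS}
E.~Rips and Z.~Sela.
Canonical representatives and equations in hyperbolic groups.
{\em Invent. Math.}, 120:489--512, 1995.

\bibitem{Rolli}
P.~Rolli.
Quasi-morphisms on free groups.
arXiv:0911.4234.

\end{thebibliography}
\end{document}
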